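\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem*{thmMain}{Theorem \ref{thm.main}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\term}[1]{\textbf{#1}}
\newcommand{\RClass}{\mathcal{R}}
\newcommand{\pr}[2]{\left\{\begin{matrix}#1\\#2\end{matrix}\right\}}
\newcommand{\rev}[1]{\overline{#1}}

\begin{document}

\title[Self-Inverses in Rauzy Classes: A Short Proof]{A Short Proof that Rauzy Classes Contain Self-Inverses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent J. Fickenscher proved that every Rauzy class contains a permutation equal to its own inverse, first from the Kontsevich--Zorich--Boissy classification and later by combinatorial means. We give a short proof that starts from the definition of the Rauzy moves. It rests on one quantity, the total length of the two ``tails'' of a permutation, which is unchanged by inversion. A single switch move lowers this quantity unless each tail is the other read backwards, and in that case the tails split off as a self-inverse block.
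\end{abstract}

\maketitle

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}\label{sec.intro}

An interval exchange transformation cuts an interval into $d$ pieces and rearranges them according to a permutation $\pi$. Rauzy induction \cite{R79} passes to the first return map on a shorter interval, and in doing so changes $\pi$ by one of two moves. The orbits of irreducible permutations under these moves are the \term{Rauzy classes}. Sections \ref{sec.perm} and \ref{sec.RC} contain all that we need to know about them.

Inversion interchanges the two moves, so it carries classes to classes. Fickenscher discovered that it has a fixed point in each of them.

\begin{thmMain}
For each Rauzy class $\RClass$ there is a $\pi\in\RClass$ with $\pi^{-1}=\pi$.
\end{thmMain}

The original proof, \cite[Theorem 2.1]{F11} (see also \cite{F14}), goes through translation surfaces. By the work of Kontsevich and Zorich \cite{KZ03} and of Boissy \cite{B12}, a class is determined by the degrees of its singularities, the degree of the marked one, hyperellipticity and spin parity. A self-inverse permutation is then built for each possible value of these invariants, with separate arguments for low genus and for removable singularities.

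The closest earlier work is Fickenscher's second proof, \cite[Section 3]{F16}, which avoids surfaces. That paper introduces \term{switch moves} between standard permutations and shows that each class contains a \term{piece-wise order reversing} permutation, which is necessarily self-inverse. We borrow both the move (Lemma \ref{lem.switch}) and the target (Equation \eqref{eq.target}) from it. The existence of standard permutations (Claim \ref{claim.std}) is due to Rauzy.

What we offer is a short way from a standard permutation to that target, namely Lemma \ref{lem.tails}. We minimize a quantity that treats $\pi$ and $\pi^{-1}$ alike. One switch then shows that, at a minimum, the bottom tail occurs backwards within the top tail, and the symmetry supplies the other half of the argument. The permutation needs no preparation beyond being standard, no invariant of the class is used, and no class is exceptional. We have not compared this lemma line by line with \cite[Section 3]{F16}, and some of its steps may have counterparts there. The borrowed facts are proved in full below, so the argument depends on no outside result.

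Throughout, Rauzy classes are classes of ordinary permutations, called \term{true} classes in \cite{F11}. That paper also has a separate theorem on generalized permutations, which we do not treat.

\subsection{Permutations and Pairs}\label{sec.perm}

A \term{word} is a finite, possibly empty, sequence of distinct letters. We write $|w|$ for the length of $w$ and $\rev{w}$ for $w$ read backwards. A \term{pair} $\pr{u}{v}$ consists of two words with the same letters, its top and bottom \term{rows}. A pair on $d$ letters represents the permutation $\pi$ of $\{1,\dots,d\}$ for which the $i$th letter of the top row is the $\pi(i)$th letter of the bottom row. Renaming the letters does not change $\pi$, and exchanging the rows replaces $\pi$ by $\pi^{-1}$. As the theorem is trivial for $d=1$, we take $d\geq2$.

A pair is \term{irreducible} if there is no $k$ with $0<k<d$ such that the two rows begin with the same set of $k$ letters. It is \term{standard} if it has the form
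$$\pr{A\,u\,Z}{Z\,v\,A}$$
for letters $A,Z$ and words $u,v$. We then call $\pr{u}{v}$ its \term{interior}.

\subsection{Rauzy Classes}\label{sec.RC}

\begin{defn}
Suppose that one row of an irreducible pair ends with the letter $x$, and write the other row as $p\,x\,q$. The \term{Rauzy move} at $x$ takes the last letter of $q$ to the front of $q$. There are two such moves, one for the last letter of each row. The \term{Rauzy class} of a permutation is the set of permutations that can be reached from it by Rauzy moves.
\end{defn}

A set of fewer than $d$ letters that begins both rows omits $x$, so it lies within $p$, where nothing moves. Hence the moves preserve irreducibility. Each move is undone by repeating it, so the classes partition the irreducible permutations.

We will only use the moves in the following form. If one row ends with $x$ and the other is $p\,x\,q\,r$, then $|r|$ moves at $x$ turn the latter into $p\,x\,r\,q$. We call this a \term{rotation at $x$}.

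\begin{claim}[Rauzy \cite{R79}]\label{claim.std}
There is a standard pair in each Rauzy class.
\end{claim}

\begin{proof}
Choose a pair in the class for which the last letter of one row occurs as early as possible in the other. Say that the top row ends with $x$, and that $x$ has position $k$ in the bottom row. Any letter after $x$ in the bottom row can be made last by a rotation at $x$, so by minimality its position in the top row is at least $k$. The two rows therefore end with the same set of $d-k+1$ letters, and irreducibility gives $k=1$. Now rotate at $x$ until the bottom row ends with the first letter of the top row.
\end{proof}

\section{True Rauzy Classes}\label{sec.true}

\begin{thm}[Main Result]\label{thm.main}
For each Rauzy class $\RClass$ there is a $\pi\in\RClass$ with $\pi^{-1}=\pi$.
\end{thm}

We will find in $\RClass$ a pair of the form
\begin{equation}\label{eq.target}
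\pr{A\;w_1\cdots w_k\;Z}{Z\;\rev{w_1}\cdots\rev{w_k}\;A},\qquad k\geq0.
\end{equation}
Its permutation exchanges $1$ and $d$ and reverses the interval of positions occupied by each \term{block} $w_j$, so it is self-inverse. Section \ref{sec.switch} describes the move, Section \ref{sec.tails} uses it to produce a block, and Section \ref{sec.proof} concludes. First we recall a consequence noted in \cite{F11}.

\begin{corollary}
If $\pi$ is irreducible, then $\pi$ and $\pi^{-1}$ lie in the same Rauzy class.
\end{corollary}

\begin{proof}
The definition of the moves treats the two rows alike, so the inverses of the members of a class $\RClass$ form a class. By Theorem \ref{thm.main} this class meets $\RClass$, and so it equals $\RClass$.
\end{proof}

\subsection{Switches}\label{sec.switch}

\begin{defn}
Suppose that the letter $b$ precedes the letter $c$ in both rows of a pair, which need not be irreducible. The \term{switch} at $(b,c)$ is the operation
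\begin{equation}\label{eq.switch}
\pr{u_1\,b\;u_2\,c\;u_3}{v_1\,b\;v_2\,c\;v_3}\longmapsto\pr{u_2\,c\;u_1\,b\;u_3}{v_2\,c\;v_1\,b\;v_3}.
\end{equation}
\end{defn}

In words, the segments $u_2c$ and $v_2c$ are cut out and moved to the front.

\begin{lem}[Fickenscher \cite{F16}]\label{lem.switch}
A switch of the interior of a standard pair does not change its Rauzy class.
\end{lem}

\begin{proof}
Rotate at $Z$, $b$, $c$ and $A$ in turn:
\begin{align*}
\pr{A\,u_1b\,u_2c\,u_3Z}{Z\,v_1b\,v_2c\,v_3A}
&\xrightarrow{\;Z\;}\pr{A\,u_1b\,u_2c\,u_3Z}{Z\,v_2c\,v_3A\,v_1b}
\xrightarrow{\;b\;}\pr{A\,u_1b\,u_3Z\,u_2c}{Z\,v_2c\,v_3A\,v_1b}\\
&\xrightarrow{\;c\;}\pr{A\,u_1b\,u_3Z\,u_2c}{Z\,v_2c\,v_1b\,v_3A}
\xrightarrow{\;A\;}\pr{A\,u_2c\,u_1b\,u_3Z}{Z\,v_2c\,v_1b\,v_3A}.\qedhere
\end{align*}
\end{proof}

\subsection{Tails}\label{sec.tails}

\begin{defn}
Let $\pr{u}{v}$ be a nonempty pair in which $u$ ends with $x$ and $v$ ends with $y$. Its \term{tails} are the final segment $S=y\cdots x$ of $u$ and the final segment $T=x\cdots y$ of $v$. If $x=y$, both consist of that one letter.
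\end{defn}

\begin{lem}\label{lem.tails}
If no switch decreases $|S|+|T|$, then $T=\rev{S}$.
\end{lem}

\begin{proof}
Suppose that $T$ contains letters $b,c$ with $b$ before $c$ in both rows. Then $y$ follows $b$ in $v$. If $y$ also follows $b$ in $u$, take $c=y$. Thus, in the notation of \eqref{eq.switch}, either $y=c$ or $y$ lies in $u_1$.

Switch at $(b,c)$. Since $x$ ends $u$ we have $b\neq x$, and since $x$ begins $T$ it follows that $x$ lies in $v_1$ and in $u_3$. So $x$ still ends the top row, and $T$ loses the segment $v_2c$. Meanwhile $S$ does not grow. Indeed, if $y=c$, then $b$ now ends the bottom row and $S=c\,u_3$ becomes $b\,u_3$. If $y$ lies in $u_1$, then $y$ still ends the bottom row and $S$ loses $u_2c$. Hence $|S|+|T|$ decreases, contrary to the hypothesis.

The letters of $T=x\cdots y$ therefore occur in $u$ in reverse order, and so they all lie in $S=y\cdots x$. The hypothesis is symmetric in the two rows, so likewise the letters of $S$ all lie in $T$. Hence $T=\rev{S}$.
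\end{proof}

\subsection{Self-Inverses in Every Class}\label{sec.proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
By Claim \ref{claim.std}, $\RClass$ contains pairs of the form
\begin{equation}\label{eq.partial}
\pr{A\;u\;w_1\cdots w_k\;Z}{Z\;v\;\rev{w_1}\cdots\rev{w_k}\;A},\qquad k\geq0.
\end{equation}
Choose one with $u$ as short as possible, and suppose that $u$ is not empty. By Lemma \ref{lem.switch}, switching $\pr{u}{v}$ keeps \eqref{eq.partial} in $\RClass$, because the blocks are carried along at the ends of $u_3$ and $v_3$. We may thus assume that no switch decreases the total length of the tails $S,T$ of $\pr{u}{v}$. By Lemma \ref{lem.tails}, $u$ ends with $S$ and $v$ ends with $\rev{S}$. Counting $S$ as a new block shortens $u$, a contradiction. So $u$ is empty, and the pair has the form \eqref{eq.target}.
\end{proof}

We close with an example and two remarks, none of which is needed for the proof.

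\begin{exam}
Take the standard pair with top row $1\,2\,3\,4\,5\,6\,7\,8$ and bottom row $8\,7\,4\,6\,3\,5\,2\,1$, which is not self-inverse. Three switches of its interior give
$$\pr{234567}{746352}\xrightarrow{(3,5)}\pr{452367}{574632}\xrightarrow{(4,2)}\pr{524367}{632574}\xrightarrow{(3,7)}\pr{6752\;43}{2576\;34},$$
and $|S|+|T|$ takes the values $12,9,6,4$. The result consists of the blocks $6752$ and $43$. After renaming, the class contains the self-inverse pair with top row $1\,2\,3\,4\,5\,6\,7\,8$ and bottom row $8\,5\,4\,3\,2\,7\,6\,1$.
\end{exam}

\begin{rem}
The proof is an algorithm. While $|u|=n$ we have $2\leq|S|+|T|\leq2n$, so a block splits off after at most $2(n-1)$ switches. Summing over $n\leq d-2$, any standard pair reaches a self-inverse one in at most $(d-2)(d-3)$ switches.
\end{rem}

\begin{rem}
The proof also singles out one self-inverse in each class. Put $h(i)=\pi(i)+\pi^{-1}(i)$, and let $\pi$ be a standard member of $\RClass$ for which $(h(d-1),\dots,h(2))$ is lexicographically largest. Write $\pi$ as in \eqref{eq.partial} with $u$ as short as possible. If $u$ were nonempty and ended in position $m$, then $h(m)=2m+2-|S|-|T|$ and $T\neq\rev{S}$. The switch provided by Lemma \ref{lem.tails} would raise $h(m)$ and leave $h(i)$ unchanged for $i>m$, which is impossible. So $\pi$ is self-inverse. The maximizer is unique, since $h(i)=2\pi(i)$ for a self-inverse permutation.
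\end{rem}

\end{document}
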